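\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\md}{mod}
\numberwithin{equation}{section}

\title[Stably $2$-Calabi-Yau orders]{Stably $2$-Calabi-Yau orders and equivariant plane curve singularities}
\author{Claude}
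\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the orders over $K[[t]]$, for $K$ algebraically closed of characteristic zero, whose category of Cohen-Macaulay modules is stably $2$-Calabi-Yau. Apart from degenerate orders with semisimple stable category, they are, up to Morita equivalence and products, the skew group algebras $K[[x,y]]/(f)\ast G$, where $G$ is a finite subgroup of $\SL_2(K)$ and $f$ is a reduced semi-invariant. So every cluster category which arises from a one-dimensional Gorenstein order comes from equivariant plane curve singularities. Over an arbitrary complete discrete valuation ring, we show that the non-hereditary tiled orders with this property are the Grassmannian orders and one order of $2\times2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} are modeled by triangulated categories in which $\Ext^1(X,Y)$ is dual to $\Ext^1(Y,X)$. The main examples of these \emph{$2$-Calabi-Yau} categories are the cluster categories of Buan, Marsh, Reineke, Reiten, Todorov \cite{BMRRT} and of Amiot \cite{Am}. To model the coefficients as well, one looks for an exact category with the same duality.

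Demonet and Luo \cite{DL1} found such an exact category in the classical theory of orders. They showed that the cluster category of type $A_{n-3}$ is the stable category of Cohen-Macaulay modules over a Gorenstein tiled order, and they treated type $D$ in \cite{DL2}. Jensen, King and Su \cite{JKS} categorified all Grassmannians by tiled orders $B_{k,n}$, which Baur, King and Marsh \cite{BKM} identified with boundary algebras of dimer models. Earlier, Burban, Iyama, Keller and Reiten \cite{BIKR} had studied the commutative examples given by plane curve singularities.

The aim of this paper is to determine which orders can play this role. Let $R$ be a complete discrete valuation ring with uniformizer $t$ and residue field $K$. All orders are assumed to be isolated singularities. We call an $R$-order $\Lambda$ \emph{stably $2$-Calabi-Yau} if $\Ext^1_\Lambda(X,Y)$ and $\Ext^1_\Lambda(Y,X)$ are functorially dual for $X,Y\in\CM(\Lambda)$. We call it \emph{degenerate} if, in addition, the stable category $\underline{\CM}(\Lambda)$ is semisimple and contains an indecomposable object $X\cong X[1]$. A degenerate order has no cluster tilting module.

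For a finite subgroup $G$ of $\SL_2(K)$ and a nonzero reduced semi-invariant $f\in(x,y)^2\subset K[[x,y]]$, consider the skew group algebra
\[
\Lambda(G,f):=K[[x,y]]/(f)\ast G .
\]
Our main result says that the duality alone produces the group and the curve.

\begin{theorem}[Proposition \ref{prop:examples} and Theorem \ref{thm:main}]\label{thm:A}
Let $K$ be algebraically closed of characteristic zero and $R=K[[t]]$.
\begin{enumerate}
\item Each $\Lambda(G,f)$ has the structure of a stably $2$-Calabi-Yau $R$-order.
\item Every ring-indecomposable stably $2$-Calabi-Yau $R$-order which is neither hereditary nor degenerate is Morita equivalent to some $\Lambda(G,f)$.
\end{enumerate}
\end{theorem}

In particular, when such an order categorifies a cluster algebra, the coefficients are indexed by the irreducible representations of a finite subgroup of $\SL_2(K)$ (Corollary \ref{cor:cluster}). The trivial group gives the rings of \cite{BIKR}. The cyclic group of order $n$ with $f=x^k-y^{n-k}$ gives $B_{k,n}$, and $B_{2,n}$ is the completion of the order of \cite{DL1}.

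The first step of the proof works over any $R$, for instance over the $p$-adic integers.

\begin{theorem}[Theorem \ref{thm:quiver}]
Let $\Lambda$ be a ring-indecomposable, non-hereditary, stably $2$-Calabi-Yau $R$-order with $\Lambda/\operatorname{rad}\Lambda\cong K^n$. Then the quiver of $\Lambda$ is symmetric, and the ranks of the indecomposable projective modules form an additive function on it. Unless some vertex carries exactly one loop, it is the double of an extended Dynkin diagram.
\end{theorem}

For tiled orders, this step leads to a complete answer.

\begin{theorem}[Theorem \ref{thm:tiled}]
Over any $R$, the basic non-hereditary stably $2$-Calabi-Yau tiled orders are, up to isomorphism, the orders $B_{k,n}$ for $2\le k\le n-2$ and the degenerate order
\begin{equation}\label{eq:exc}
\begin{bmatrix} R&R\\ t^2R&R\end{bmatrix}.
\end{equation}
\end{theorem}

The closest earlier result is in Krull dimension zero. Bia{\l}kowski, Erdmann and Skowro\'nski \cite{BES} proved that self-injective algebras with the corresponding periodicity of simple modules are deformed preprojective algebras of generalized Dynkin type. As they do, we read a mesh relation from the resolutions of the simple modules. In dimension three, Bocklandt \cite{Bo2} showed that toric Calabi-Yau orders come from dimer models. Part (1) of Theorem \ref{thm:A} is a standard consequence of Eisenbud's matrix factorizations \cite{Ei}, used in the same way in \cite{BIKR,DL1}.

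The new part is (2). The mesh relation and the McKay correspondence \cite{RVdB,CBH} only describe the associated graded algebra of $\Lambda$, and the ring $K[[x,y]]$ has many noncommutative deformations with commutative associated graded ring. The key point is a rigidity theorem (Theorem \ref{thm:rigid}) showing that they give no new orders. Its proof needs characteristic zero. We do not obtain the full classification in other characteristics, and we do not list the degenerate orders.

\section{The quiver of a stably $2$-Calabi-Yau order}\label{s:quiver}

In this section, $R$ is any complete discrete valuation ring and $F$ is its field of fractions. We compute the first terms of the projective resolutions of the simple modules, and we apply the result to tiled orders.

\subsection{Orders and Cohen-Macaulay modules}

An \emph{$R$-order} is here an $R$-algebra $\Lambda$, free of finite rank over $R$, such that $F\otimes_R\Lambda$ is semisimple. Modules are finitely generated left modules, and $\CM(\Lambda)$ consists of those which are free over $R$. The order is \emph{Gorenstein} if the projective and the injective objects of $\CM(\Lambda)$ coincide. We write $\D=\Hom_R(-,F/R)$. For $R=K[[t]]$, this is the usual $K$-duality on modules of finite length.

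We use the following results of Auslander \cite[Chapter I]{Au} and Buchweitz \cite{Bu}.

\begin{theorem}\label{thm:known}
Let $\Lambda$ be a Gorenstein $R$-order and $\cc=\underline{\CM}(\Lambda)$.
\begin{enumerate}
\item $\cc$ is a Krull-Schmidt triangulated category with $[1]=\Omega^{-1}$, and its morphism spaces have finite length.
\item $\nu=\Hom_R(\Lambda,R)\otimes_\Lambda-$ is an autoequivalence of $\md\Lambda$. It induces a Serre functor of $\cc$, that is, $\Hom_\cc(X,Y)\cong\D\Hom_\cc(Y,\nu X)$ functorially.
\item The functor $\CM(\Lambda)\to\cc$ extends to a triangle functor $\mathcal D^{\mathrm b}(\md\Lambda)\to\cc$. The induced map $\Ext^m_\Lambda(X,N)\to\Hom_\cc(X,N[m])$ is bijective for $X\in\CM(\Lambda)$, $N\in\md\Lambda$ and $m\ge1$.
\end{enumerate}
\end{theorem}

\begin{definition}
An $R$-order $\Lambda$ is \emph{stably $2$-Calabi-Yau} if there are isomorphisms $\Ext^1_\Lambda(X,Y)\cong\D\Ext^1_\Lambda(Y,X)$, functorial in $X,Y\in\CM(\Lambda)$.
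\end{definition}

Such an order is clearly Gorenstein. For a Gorenstein order, the condition means that $[2]$ is a Serre functor of $\cc$, or equivalently that $\nu\cong[2]$. In this case there are \emph{traces} $\tr_X\colon\Hom_\cc(X,X[2])\to F/R$ such that $(h,g)\mapsto\tr_X(gh)$ is a perfect pairing of $\Hom_\cc(X,Y)$ with $\Hom_\cc(Y,X[2])$, and
\begin{equation}\label{eq:cyclic}
\tr_X(gh)=\tr_Y(h[2]\,g).
\end{equation}

\subsection{Extensions between simple modules}\label{ss:simple}

In this subsection, $\Lambda$ is a ring-indecomposable, non-hereditary, stably $2$-Calabi-Yau $R$-order with radical $J$, and $\Lambda/J\cong K^n$. Let $e_1,\dots,e_n$ be a complete set of primitive orthogonal idempotents. We put
\[
P_i=\Lambda e_i,\qquad X_i=Je_i,\qquad S_i=P_i/X_i,\qquad d_i=\operatorname{rank}_RP_i,\qquad E=J/J^2 .
\]
The space $\Ext^1_\Lambda(S_i,S_j)$ is dual to $e_jEe_i$. Its dimension $a_{ij}$ is the number of arrows from $i$ to $j$ in the quiver of $\Lambda$, which is connected. By Theorem \ref{thm:known}~(3), we can view the $S_i$ as objects of $\cc$ and define
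\[
\beta_{ij}\colon\Ext^1_\Lambda(S_i,S_j)\times\Ext^1_\Lambda(S_j,S_i)\to t^{-1}R/R\cong K,\qquad (a,b)\mapsto\tr_{S_i}(b[1]\,a).
\]
We regard $\beta_{ij}$ as an element of $e_iEe_j\otimes_K e_jEe_i$, and we put $\rho_i=\sum_j\beta_{ij}$.

\begin{theorem}\label{thm:quiver}
\begin{enumerate}
\item Each pairing $\beta_{ij}$ is perfect. In particular, $a_{ij}=a_{ji}$.
\item The multiplication sends each $\rho_i$ to $0$ in $J^2/J^3$.
\item We have $\sum_ja_{ij}d_j=2d_i$ for each $i$.
\item If no $a_{ii}$ equals $1$, then the quiver of $\Lambda$ is the double of a diagram $\widetilde A_m$ $(m\ge0)$, $\widetilde D_m$ $(m\ge4)$, $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$.
\end{enumerate}
\end{theorem}

Here the double of $\widetilde A_0$ is one vertex with two loops. We need two lemmas. Define a permutation $\sigma$ by $P_{\sigma i}\cong\nu^{-1}P_i$. As $P_i\cong\Hom_R(e_{\sigma i}\Lambda,R)$, we have $\Ext^m_\Lambda(M,P_i)\cong\Ext^m_R(e_{\sigma i}M,R)$ for every module $M$. Hence
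\begin{equation}\label{eq:gor}
\dim_K\Ext^1_\Lambda(S_j,P_i)=\delta_{j,\sigma i}\qquad\text{and}\qquad\Ext^2_\Lambda(S_j,P_i)=0 .
\end{equation}

\begin{lemma}\label{lem:noproj}
No $X_i$ has a nonzero projective direct summand.
\end{lemma}

\begin{proof}
Suppose that $X_i=P\oplus Y$ with $P$ indecomposable projective. The module $P$ is injective in $\CM(\Lambda)$, and its inclusion into $P_i$ does not split. So $P_i/P$ has a nonzero submodule $P'/P$ of finite length. As $X_i/P\cong Y$ is torsion-free, $P'$ is not contained in $X_i$. Thus $P'=P_i$ and $Y=0$. Then $\Ext^1_\Lambda(S_i,P)\neq0$, so $X_i=P\cong\nu P_i$ by \eqref{eq:gor}.

Let $O$ be the $\sigma$-orbit of $i$. Applying powers of $\nu$, we get $X_k\cong\nu P_k$, and hence $J^mP_k\cong\nu^mP_k$, for $k\in O$ and $m\ge0$. It follows that $\Hom_\Lambda(P_l,P_k)=0$ for $k\in O$ and $l\notin O$. The $R$-dual of this module is $\Hom_\Lambda(P_k,\nu P_l)$, so there are no morphisms in the other direction either. Since $\Lambda$ is ring-indecomposable, $O$ contains all vertices. So $J$ is projective and $\Lambda$ is hereditary, a contradiction.
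\end{proof}

\begin{lemma}\label{lem:tate}
\begin{enumerate}
\item $\dim_K\Hom_\cc(S_j,S_i)=\delta_{j,i}+\delta_{j,\sigma i}$.
\item The map $\Ext^m_\Lambda(S_i,S_j)\to\Hom_\cc(S_i,S_j[m])$ is bijective for $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $S_i\cong X_i[1]$ in $\cc$. By Lemma \ref{lem:noproj}, every morphism $X_j\to P_i$ has its image in $X_i$.

(1) We get an exact sequence
\[
0\to\Hom_\Lambda(P_j,P_i)\to\Hom_\Lambda(X_j,X_i)\to\Ext^1_\Lambda(S_j,P_i)\to0 .
\]
By \eqref{eq:gor}, it is enough to show that a morphism $X_j\to X_i$ factors through a projective module if and only if it is the restriction of a non-isomorphism $P_j\to P_i$. Such a restriction factors through $P_j$.

Conversely, consider a composition $X_j\to P_k\to X_i$. The non-isomorphism $P_k\to P_i$ induces the zero map $\Ext^1_\Lambda(S_j,P_k)\to\Ext^1_\Lambda(S_j,P_i)$. Indeed, one of the two spaces vanishes if $k\ne i$, and if $k=i$ the radical of $\End_\Lambda(P_i)$ kills any module of length at most one. So every morphism $X_j\to X_i$ factoring through a projective module extends to a morphism $P_j\to P_i$. This extension is not invertible, since $X_i$ is not projective.

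(2) For $m\ge2$ and any module $N$, we have $\Ext^m_\Lambda(S_i,N)\cong\Ext^{m-1}_\Lambda(X_i,N)$. So $\Ext^m_\Lambda(S_i,N)\to\Hom_\cc(S_i,N[m])$ is bijective by Theorem \ref{thm:known}~(3).

For $m=1$, consider the exact sequence
\[
\Ext^1_\Lambda(S_i,P_j)\to\Ext^1_\Lambda(S_i,S_j)\to\Ext^2_\Lambda(S_i,X_j)\to\Ext^2_\Lambda(S_i,P_j)=0 .
\]
The first map is induced by $\Hom_\Lambda(X_i,P_j)\to\Hom_\Lambda(X_i,S_j)$, which is zero. So the second map is bijective. It is the composition with a morphism $S_j\to X_j[1]$ which is invertible in $\cc$. We conclude by the case $m=2$, $N=X_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quiver}]
(1) This follows from Lemma \ref{lem:tate}~(2) and Serre duality.

(2) The sequence $0\to J^2e_i\to X_i\to Ee_i\to0$ gives an exact sequence
\[
\Hom_\Lambda(J^2e_i,S_i)\to\Ext^1_\Lambda(Ee_i,S_i)\to\Ext^1_\Lambda(X_i,S_i)=\Ext^2_\Lambda(S_i,S_i).
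\]
The first two terms are the $K$-duals of $e_i(J^2/J^3)e_i$ and of $\bigoplus_je_iEe_j\otimes_Ke_jEe_i$. Up to a global sign, the first map is dual to the multiplication and the second one is the Yoneda product. So $\rho_i$, which is the Yoneda product followed by $\tr_{S_i}$, vanishes on the image of the first map. This is the assertion.

(3) By Lemma \ref{lem:tate} and Serre duality, $\dim_K\Ext^2_\Lambda(S_i,S_j)=\delta_{j,i}+\delta_{j,\sigma i}$. Moreover $\Omega^2X_i\cong\nu^{-1}X_i\cong X_{\sigma i}$ in $\cc$. This is an isomorphism of modules, since neither a minimal syzygy in $\CM(\Lambda)$ nor $X_{\sigma i}$ has a projective summand. Thus the minimal projective resolution of $X_i$ yields an exact sequence
\[
0\to X_{\sigma i}\to P_i\oplus P_{\sigma i}\to\bigoplus_jP_j^{a_{ij}}\to X_i\to0 ,
\]
and we take ranks.

(4) If some $a_{ii}\ge2$, then (3) forces $a_{ii}=2$ and $n=1$. Otherwise the quiver is the double of a finite connected graph without loops which has a positive additive function. Such a graph is an extended Dynkin diagram \cite{HPR}.
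\end{proof}

\subsection{Tiled orders}

A \emph{tiled order} is a subalgebra $(t^{m_{ij}}R)_{i,j}$ of $\M_n(F)$. It is basic if $m_{ij}+m_{ji}>0$ for $i\ne j$. For $0<k<n$, let $x$ be a monomial matrix whose permutation is an $n$-cycle, whose nonzero entries are powers of $t$, and which satisfies $x^n=t^{n-k}$. Put $y=tx^{-1}$, so that $xy=yx=t$ and $x^k=y^{n-k}$. We denote by $B_{k,n}$ the $R$-algebra generated by $x$, $y$ and the diagonal idempotents. Up to conjugation, it does not depend on the choice of $x$. For $R=\mathbb C[[t]]$, it is the order of \cite{JKS}.

\begin{theorem}\label{thm:tiled}
A basic non-hereditary tiled $R$-order is stably $2$-Calabi-Yau if and only if it is isomorphic to $B_{k,n}$ with $2\le k\le n-2$ or to the order \eqref{eq:exc}.
\end{theorem}

\begin{proof}
Suppose that $\Lambda$ is stably $2$-Calabi-Yau. All $d_i$ are equal, and $a_{ij}\le1$ since $e_jJe_i$ is a cyclic $R$-module. By Theorem \ref{thm:quiver}, the quiver is either the double of a cycle with $n\ge3$ vertices, or the double of a line with $n\ge2$ vertices together with one loop at each end.

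We represent the arrows by the matrices $t^{m_{ij}}E_{i,j}$ and the loops by $tE_{i,i}$, where $E_{i,j}$ are the matrix units. By Nakayama's lemma, $J^m$ is spanned over $R$ by the paths of length at least $m$. A closed path of positive length at $i$ is equal to $t^wE_{i,i}$ for some $w\ge1$, which we call its \emph{weight}. The weight is additive when a closed path is decomposed into simple cycles. As $e_iJe_i=tRE_{i,i}$, every vertex lies on a simple cycle of weight $1$.

A simple cycle of length $n\ge3$ has weight at least $2$. Otherwise we would have $m_{ij}+m_{ji}=1$ for all $i\ne j$, and $\Lambda$ would be hereditary.

Let $i$ be a vertex without a loop. By the above, one of the two $2$-cycles at $i$ has weight $1$, and $e_iJ^3e_i\subset t^2RE_{i,i}$. By Theorem \ref{thm:quiver}~(1) and (2), a linear combination of these two cycles with invertible coefficients lies in $J^3$. So both have weight $1$.

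If the quiver is the double of a cycle, then all $2$-cycles have weight $1$. So the two cycles of length $n$ have weights $k$ and $n-k$, both at least $2$, and $\Lambda\cong B_{k,n}$.

In the other case, the $2$-cycle at an end $i$ has weight $w\ge2$, because $tE_{i,i}\notin J^2$. So there is no vertex without a loop, and $n=2$. Then $e_iJ^3e_i\subset t^3RE_{i,i}$, and the relation $\rho_i$ reads $ct^2+c't^w\in t^3R$ with $c,c'$ invertible. Hence $w=2$, and $\Lambda$ is the order \eqref{eq:exc}.

Conversely, grade the two-dimensional regular local ring $T=R[[x,y]]/(xy-t)$ by $\ZZ/n\ZZ$, with $\deg x=1$ and $\deg y=-1$. Let $A=T/(x^k-y^{n-k})$. It has the $R$-basis $y^{n-k-1},\dots,y,1,x,\dots,x^k$, and $B_{k,n}$-modules are the same as graded $A$-modules. The socle of $A/tA$ is spanned by $x^k$. So $\Hom_R(A,R)\cong A(k)$, the order is Gorenstein, and $\nu$ is the degree shift $(k)$. A graded Cohen-Macaulay $A$-module $M$ has a graded free resolution $0\to L_1\to L_0\to M\to0$ over $T$. Tensoring with $A$ gives an exact sequence
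\begin{equation}\label{eq:mf}
0\to M(-k)\to A\otimes_TL_1\to A\otimes_TL_0\to M\to0 ,
\end{equation}
whose first term is $\operatorname{Tor}_1^T(A,M)$, functorially in $M$. Thus $\Omega^2\cong(-k)\cong\nu^{-1}$.

Finally, a Cohen-Macaulay module over \eqref{eq:exc} is a pair of free $R$-modules with $t^2M_1\subset M_2\subset M_1$. By the theory of elementary divisors, there are three indecomposables. Two are projective and injective. The third one, $X=(R\supset tR)$, satisfies $\Omega X\cong X$ and $\End_\cc(X)=K$. So this order is stably $2$-Calabi-Yau and degenerate.
\end{proof}

\section{Equivariant plane curve singularities}\label{s:curves}

From now on, $K$ is algebraically closed of characteristic zero and $R=K[[t]]$. We put $V=Kx\oplus Ky$, $S=K[[x,y]]$ and $\mm=(x,y)$. Cohen-Macaulay modules are the modules with zero socle, so being stably $2$-Calabi-Yau depends only on the Morita class of the underlying $K$-algebra. The aim of this section is to prove the following theorem.

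\begin{theorem}\label{thm:main}
Let $\Lambda$ be a ring-indecomposable stably $2$-Calabi-Yau $R$-order which is neither hereditary nor degenerate. Then $\Lambda$ is Morita equivalent to $\Lambda(G,f)$ for a finite subgroup $G\subset\SL(V)$ and a nonzero reduced semi-invariant $f\in\mm^2$.
\end{theorem}

The strategy is to show that the relations $\rho_i$ can be taken to be the preprojective relations, and then to lift them from $\gr\Lambda=\bigoplus_mJ^m/J^{m+1}$ to $\Lambda$. We first check the converse.

\subsection{The orders $\Lambda(G,f)$}

\begin{proposition}\label{prop:examples}
Let $G\subset\SL(V)$ be finite and let $f\in\mm^2$ be a nonzero reduced semi-invariant with character $\chi$. Then $\Lambda(G,f)$ has the structure of a stably $2$-Calabi-Yau $R$-order, and $[2]\cong\chi^{-1}\otimes-$.
\end{proposition}

\begin{proof}
Put $A=S/(f)$. Let $t\in\mm$ be an invariant prime to $f$, for instance the product of the $G$-translates of a linear form not dividing $f$. Then $A\ast G$ is free of finite rank over $K[[t]]$, and $F\otimes_R(A\ast G)$ is semisimple by Maschke's theorem.

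The socle of $A/tA=S/(f,t)$ is spanned by the Jacobian determinant of $(f,t)$. It has character $\chi$, since $G\subset\SL(V)$. So $\Hom_R(A,R)\cong\chi^{-1}\otimes A$ equivariantly. Hence $A\ast G$ is Gorenstein and $\nu\cong\chi^{-1}\otimes-$. An equivariant free resolution over $S$ gives, as in \eqref{eq:mf}, functorial isomorphisms $\Omega^2M\cong\operatorname{Tor}_1^S(A,M)\cong\chi\otimes M$ in the stable category. So $\nu\cong[2]$.
\end{proof}

\subsection{The sign of the traces}

Our definition does not require any compatibility between the traces and the shift. In this subsection, we show that it can be arranged unless $\Lambda$ is degenerate. We keep the assumptions and the notation of Section \ref{ss:simple}.

\begin{proposition}\label{prop:sign}
If $\Lambda$ is not degenerate, the traces can be chosen so that
\[
\beta_{ij}(a,b)=-\beta_{ji}(b,a)
\]
for all $a\in\Ext^1_\Lambda(S_i,S_j)$ and $b\in\Ext^1_\Lambda(S_j,S_i)$.
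\end{proposition}

We call an indecomposable $X\in\cc$ \emph{isolated} if every nonzero morphism from an indecomposable object to $X$ is invertible. Then $\End_\cc(X)=K$, and the shifts of $X$ are isolated. By Serre duality, $X\cong X[2]$, and there is no nonzero morphism in either direction between $X$ and another indecomposable object.

\begin{lemma}\label{lem:isolated}
If one indecomposable object of $\cc$ is isolated, then all of them are, so that $\cc$ is semisimple.
\end{lemma}

\begin{proof}
Suppose that $S_i\cong X\oplus X'$ in $\cc$, with $X$ isolated and $X'\neq0$. By Lemma \ref{lem:tate}~(1), we have $\sigma i=i$ and $\End_\cc(X')=K$. So $S_i\cong S_i[2]$, and therefore $X'\cong X'[2]$. For a nonzero morphism $h\colon Z\to X'$, Serre duality and \eqref{eq:cyclic} give $g\colon X'\to Z[2]$ with $h[2]g\ne0$. Then $h[2]g$ is invertible, so $h$ is a split epimorphism. Thus $X'$ is isolated.

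Hence, if one indecomposable summand of $S_i$ is isolated, then all are. By Lemma \ref{lem:tate}~(2), this property passes from $S_i$ to $S_j$ whenever $a_{ij}\neq0$. So it holds for all $i$ or for none.

Finally, every indecomposable $Y\in\cc$ satisfies $\Hom_\cc(Y,S_i[1])=\Ext^1_\Lambda(Y,S_i)\ne0$ for some $i$. Taking $Y$ isolated shows that the property holds. Taking $Y$ arbitrary then shows that $Y$ is isolated.
\end{proof}

For $X\in\cc$, define an automorphism $c_X$ of $X$ by
\[
\tr_{X[1]}(h[1])=-\tr_X(hc_X)\qquad\text{for all }h\colon X\to X[2].
\]
By \eqref{eq:cyclic}, $c$ is a natural automorphism of the identity functor. The same formula gives $\tr_{X[2]}(h[2])=\tr_X(h)$, whence
\begin{equation}\label{eq:cshift}
c_{X[1]}=c_X^{-1}[1].
\end{equation}
The proof of the next lemma adapts the proof that Serre functors are exact, see \cite{BK} and Van den Bergh's appendix to \cite{Bo1}.

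\begin{lemma}\label{lem:unipotent}
If $X$ is indecomposable and not isolated, then $c_X-1$ is nilpotent.
\end{lemma}

\begin{proof}
Choose a nonzero non-isomorphism $w\colon Z\to X[1]$ with $Z$ indecomposable, and a triangle $X\xrightarrow{u}Y\xrightarrow{v}Z\xrightarrow{w}X[1]$. Then $v\ne0$.

Suppose that $p\colon Z\to Y[2]$ and $q\colon X[1]\to Z[2]$ satisfy $v[2]p=qw$. We complete $(p,q)$ to a morphism from the triangle $(v,w,-u[1])$ to the triangle $(u[2],v[2],w[2])$. This gives $s\colon Y\to X[2]$ with $pv=u[2]s$ and $w[2]q=-(su)[1]$. Using \eqref{eq:cyclic}, we find
\begin{align*}
\tr_Z(v[2]p)&=\tr_Y(pv)=\tr_Y(u[2]s)=\tr_X(su),\\
\tr_Z(q\,c_X^{-1}[1]\,w)&=\tr_{X[1]}(w[2]\,q\,c_X^{-1}[1])=-\tr_{X[1]}\big((suc_X^{-1})[1]\big)=\tr_X(su).
\end{align*}
So there is a linear form on $\Hom_\cc(Z,Z[2])$ which sends every $v[2]p$ to $\tr_Z(v[2]p)$ and every $qw$ to $\tr_Z(q\,c_X^{-1}[1]\,w)$. It can be written $h\mapsto\tr_Z(h\delta)$ with $\delta\in\End_\cc(Z)$. As the pairings are perfect,
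\[
\delta v=v\qquad\text{and}\qquad w\delta=c_X^{-1}[1]\,w .
\]
Each of $\delta$ and $c_X$ is the sum of a scalar and a nilpotent element. Since $v\ne0$, the scalar of $\delta$ is $1$. Since $w\ne0$, the scalar of $c_X$ is then $1$ too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
Let $X$ be isolated. By Lemma \ref{lem:isolated} and non-degeneracy, $X\not\cong X[1]$. So we can rescale the trace on the isomorphism class of $X[1]$ to get $c_X=1$, and then $c_{X[1]}=1$ by \eqref{eq:cshift}. Together with Lemma \ref{lem:unipotent}, this allows us to assume that $c_X-1$ is nilpotent for all $X\in\cc$.

Define $r_X=c_X^{1/2}$ by the binomial series. It is natural in $X$, and $r_{X[1]}=r_X^{-1}[1]$. So the maps $\tr'_X(h)=\tr_X(hr_X)$ are again traces, and
\[
\tr'_{X[1]}(h[1])=\tr_{X[1]}\big((hr_X^{-1})[1]\big)=-\tr_X(hr_X^{-1}c_X)=-\tr'_X(h).
\]
For $a\colon X\to Y[1]$ and $b\colon Y\to X[1]$, we deduce
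\[
\tr'_X(b[1]a)=\tr'_{Y[1]}(a[2]b[1])=-\tr'_Y(a[1]b).\qedhere
\]
\end{proof}

\subsection{A rigidity theorem}

In this subsection, $\Gamma$ is an $R$-order with radical $J$. No Calabi-Yau condition is assumed. The $J$-adic and $t$-adic topologies of $\Gamma$ agree, so $\Gamma$ is complete and its $R$-submodules are closed.

\begin{theorem}\label{thm:rigid}
Let $G\subset\SL(V)$ be finite. Suppose that there is a surjective morphism of graded algebras $\pi\colon K[x,y]\ast G\to\gr\Gamma$ which is bijective in degrees $0$ and $1$. Then $\Gamma\cong\Lambda(G,f)$ for a nonzero reduced semi-invariant $f\in\mm^2$.
\end{theorem}

Lifting matrix units, we regard $KG\cong\Gamma/J$ as a subalgebra of $\Gamma$. The group $G$ acts on $\Gamma$ and on $K[x,y]\ast G$ by conjugation. A \emph{lift} is a $G$-equivariant linear map $\lambda\colon V\to J$ which induces $\pi|_V$. Lifts exist by Maschke's theorem. We first remove the group elements from the commutator of a lift. This rests on the usual computation of the twisted sectors of Hochschild cohomology, compare \cite{AFLS}.

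\begin{lemma}\label{lem:untwist}
There are a lift $\lambda$ and a noncommutative power series $g\in K\langle\!\langle x,y\rangle\!\rangle$, with all terms of degree at least $3$, such that $[\lambda x,\lambda y]=g(\lambda x,\lambda y)$.
\end{lemma}

\begin{proof}
For $m\ge3$, we construct lifts $\lambda_m$ and $G$-invariant noncommutative polynomials $g_m$, with all terms of degree at least $3$, such that
\[
h_m:=[\lambda_mx,\lambda_my]-g_m(\lambda_mx,\lambda_my)\in J^m .
\]
We start with any lift $\lambda_3$ and with $g_3=0$.

As $G\subset\SL(V)$, the element $h_m$ is invariant. So its class in $J^m/J^{m+1}$ is $\pi(\tilde h)$ for an invariant $\tilde h\in K[x,y]_m\otimes KG$. For the same reason, the map
\[
\partial\colon\Hom_K(V,K[x,y]_{m-1}\otimes KG)\to K[x,y]_m\otimes KG,\qquad\xi\mapsto[x,\xi y]+[\xi x,y]
\]
is equivariant. We have $[v,p\gamma]=(v-\gamma(v))p\gamma$ for $v\in V$, $p\in K[x,y]$ and $\gamma\in G$. If $\gamma\ne1$, then $1-\gamma$ is invertible on $V$. So the image of $\partial$ is $\bigoplus_{\gamma\ne1}K[x,y]_m\gamma$. By averaging, we can write $\tilde h=p-\partial\xi$ with $p\in K[x,y]_m$ invariant and $\xi$ equivariant.

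Let $\lambda_{m+1}$ be the sum of $\lambda_m$ and of an equivariant map $V\to J^{m-1}$ inducing $\pi\xi$. Let $g_{m+1}$ be the sum of $g_m$ and of the symmetrization of $p$. Modulo $J^{m+1}$, the commutator changes by $\pi(\partial\xi)$, because $2m-2\ge m+1$. The value of $g_m$ does not change modulo $J^{m+1}$, because its terms have degree at least $3$. So $h_{m+1}\in J^{m+1}$. Both sequences converge, and we take their limits.
\end{proof}

We fix such a lift and write $x,y$ for $\lambda x,\lambda y$.

\begin{lemma}\label{lem:commute}
The elements $x$ and $y$ commute in $\Gamma$.
\end{lemma}

\begin{proof}
Put $z=[x,y]$ and $N_k=\sum_{i+j=k}J^izJ^j$, where $J^0=\Gamma$. By the Leibniz rule,
\[
[x,z]=[x,g(x,y)]\in N_2\qquad\text{and}\qquad[y,z]=[y,g(x,y)]\in N_2 .
\]
Moreover $z$ commutes with $G$. The ideal $J^k$ is the closed span of the elements $w\gamma$, where $w$ is a word of length at least $k$ in $x,y$ and $\gamma\in G$. Hence $[z,J^k]\subset N_{k+1}$ for $k\ge0$. It follows that $N_k\subset zJ^k+N_{k+1}$. Iterating, and using that $zJ^k$ is closed, we get $N_k=zJ^k$. In particular,
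\begin{equation}\label{eq:normal}
z\Gamma\text{ is a two-sided ideal}\qquad\text{and}\qquad[z,J^k]\subset zJ^{k+1}.
\end{equation}

Let $\overline F$ be an algebraic closure of $F$, with the valuation extending the $t$-adic one. The algebra $\overline F\otimes_R\Gamma$ is a product of matrix algebras. Let $\psi\colon\Gamma\to\M_r(\overline F)$ be given by one of the projections. It is enough to show that $\psi(z)=0$.

Suppose that $\psi(z)\ne0$. As $\psi(\Gamma)$ spans the simple algebra $\M_r(\overline F)$, the matrix $\psi(z)$ is invertible by \eqref{eq:normal}. Consider the $\overline F$-linear operator
\[
\varphi(a)=\psi(z)^{-1}a\,\psi(z)-a
\]
on $\M_r(\overline F)$. By \eqref{eq:normal}, it maps $\psi(J^k)$ into $\psi(J^{k+1})$. So its powers tend to $0$, and its eigenvalues have positive valuation. These eigenvalues are the $z_j/z_i-1$, where $z_1,\dots,z_r$ are the eigenvalues of $\psi(z)$. Thus the trace of $\psi(z)$ is $z_1(r+\varepsilon)$, where $\varepsilon$ has positive valuation. It is nonzero, since $K$ has characteristic zero. But $\psi(z)$ is a commutator, a contradiction.
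\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Lemma \ref{lem:commute}, the lift extends to a morphism $S\ast G\to\Gamma$. It is surjective, because it induces $\pi$ and both rings are complete. Let $I$ be its kernel and $\mathfrak a=I\cap S$, which is a $G$-stable ideal of $S$.

The group $G$ acts freely outside the origin. So, for a non-maximal prime $\mathfrak p$ of $S^G$, the algebra $(S\ast G)_{\mathfrak p}$ is a matrix algebra over $(S^G)_{\mathfrak p}$, and its ideals are generated by their central elements. Therefore $I/(\mathfrak a\ast G)$ has finite length.

If $\mathfrak a=0$, this gives $I=0$, and $\dim_K\Gamma/J^k$ grows quadratically. This is impossible, since $J^k\supset t^k\Gamma$. So $\mathfrak a\neq0$.

An element of $S/\mathfrak a\subset\Gamma$ which is killed by $\mm$ generates a finite-dimensional left ideal of $\Gamma$, so it is zero. Thus $S/\mathfrak a$ has positive depth, and $\mathfrak a=(f)$ by the Auslander-Buchsbaum formula. We can choose $f$ semi-invariant, because $\mathfrak a\to\mathfrak a/\mm\mathfrak a$ splits equivariantly.

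The algebra $S/(f)\ast G$ has no nonzero submodule of finite length. Hence $I=\mathfrak a\ast G$ and $\Gamma\cong S/(f)\ast G$. The nilradical of $S/(f)$ generates a nilpotent ideal of $\Gamma$, so $f$ is reduced. Finally $f\in\mm^2$, since $\pi$ is injective in degrees $0$ and $1$.
\end{proof}

\begin{remark}
It matters that there are only two variables. The order $R+t^2\M_2(R)$ is not commutative, although its associated graded algebra is.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

For a graph $\Delta$, choose an orientation and add a reverse arrow $a^*$ for each arrow $a$. The \emph{preprojective algebra} $\Pi(\Delta)$ is the quotient of the path algebra by $\sum_a(aa^*-a^*a)$, graded by path length. We use the McKay correspondence in the following form.

\begin{theorem}[\cite{RVdB}, {\cite[Section 3]{CBH}}]\label{thm:mckay}
Let $\Delta$ be an extended Dynkin diagram. There are a finite subgroup $G\subset\SL(V)$ and an idempotent $e\in KG$, generating $KG$ as an ideal, such that $e(K[x,y]\ast G)e\cong\Pi(\Delta)$ as graded algebras.
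\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We can assume that $\Lambda$ is basic, so that Section \ref{ss:simple} applies. Choose the traces as in Proposition \ref{prop:sign}. Each $\beta_{ii}$ is a symplectic form, so $a_{ii}$ is even. By Theorem \ref{thm:quiver}~(4), the quiver of $\Lambda$ is the double of an extended Dynkin diagram $\Delta$.

The pairings $\beta_{ij}$ are perfect and antisymmetric. So $E$ has a basis, indexed by the arrows $a$ and $a^*$, such that
\[
\sum_i\rho_i=\sum_a(a\otimes a^*-a^*\otimes a).
\]
By Theorem \ref{thm:quiver}~(2), we get a graded surjection $\Pi(\Delta)\to\gr\Lambda$, which is bijective in degrees $0$ and $1$.

Let $G$ be given by Theorem \ref{thm:mckay}, and let $\delta_i$ be the dimension of its irreducible representation corresponding to the vertex $i$. Put $\Gamma=\End_\Lambda\big(\bigoplus_iP_i^{\delta_i}\big)^{\mathrm{op}}$. This order is obtained from $\Lambda$ by replacing each $e_i\Lambda e_j$ by the $\delta_i\times\delta_j$ matrices with entries in it. The same construction turns $\gr\Lambda$ into $\gr\Gamma$, and $\Pi(\Delta)$ into $K[x,y]\ast G$. So Theorem \ref{thm:rigid} applies to $\Gamma$, which is Morita equivalent to $\Lambda$.
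\end{proof}

\section{Application to cluster categories}

In this section, we return to the categorification of cluster algebras. Recall that $T\in\cc$ is \emph{cluster tilting} if the objects $X$ with $\Hom_\cc(T,X[1])=0$ are exactly the direct summands of finite sums of copies of $T$.

The stable category of a degenerate order has no such object. Indeed, an isolated object $X\cong X[1]$ has a self-extension, so it is not a summand of $T$. But then $\Hom_\cc(T,X[1])=0$, a contradiction.

\begin{corollary}\label{cor:cluster}
Let $\Lambda$ be a ring-indecomposable Gorenstein $K[[t]]$-order. Suppose that $\underline{\CM}(\Lambda)$ is nonzero, $2$-Calabi-Yau and has a cluster tilting object. This holds for instance if it is the cluster category of a nonempty Jacobi-finite quiver with potential. Then $\Lambda$ is Morita equivalent to some $\Lambda(G,f)$. Moreover:
\begin{enumerate}
\item The indecomposable projective $\Lambda$-modules correspond to the irreducible representations of $G$, and their ranks are proportional to the dimensions of these representations.
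\item If $\Lambda$ is local, then it is commutative and is a plane curve singularity.
\item We have $[2m]\cong\operatorname{Id}$, where $m=n,4,3,2,1$ according as the quiver of $\Lambda$ has type $\widetilde A_{n-1}$, $\widetilde D$, $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$.
\end{enumerate}
\end{corollary}

\begin{proof}
The order is neither hereditary nor degenerate, so Theorem \ref{thm:main} applies. The ranks and the dimensions are both positive additive functions on the same extended Dynkin diagram, so they are proportional. This gives (1). If $\Lambda$ is local, then $G$ is trivial, and this gives (2). For (3), the integer $m$ is the order of the abelianization of $G$, and $[2]\cong\chi^{-1}\otimes-$ by Proposition \ref{prop:examples}.
\end{proof}

Finally, let $B$ be the completed boundary algebra of a connected Postnikov diagram in the disk, over $K=\mathbb C$. It is a basic tiled order, see \cite[Proposition 2.15]{CKP}. Pressland \cite{Pr} proved that the stable category of Gorenstein projective $B$-modules is $2$-Calabi-Yau and has a cluster tilting object. These modules form a subcategory of $\CM(B)$, and the next result says when it is the whole category, as it is in \cite{DL1,JKS}.

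\begin{corollary}
Every Cohen-Macaulay $B$-module is Gorenstein projective if and only if $B\cong B_{k,n}$ for some $k$ and $n$.
\end{corollary}

\begin{proof}
The condition means that $B$ is a Gorenstein order, which is the case for $B_{k,n}$. If it holds, then $B$ is stably $2$-Calabi-Yau and not degenerate. If $B$ is hereditary, it is isomorphic to $B_{1,n}$. Otherwise Theorem \ref{thm:tiled} applies.
\end{proof}

\end{document}
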